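\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\title{Tight Trade-offs for Long Paths in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-pass streaming algorithm sees every update to an $n$-vertex graph once and cannot afford to remember all of them. Konrad and Trehan (ESA 2025) asked how well such an algorithm can approximate \textsf{Longest Path}. They proved that an $n^{1-o(1)}$-approximation needs space $\Omega(n^2)$ in directed graphs, while space $\tilde O(n^2/\alpha)$ suffices for an $\alpha$-approximation in undirected graphs. Their undirected lower bounds stop at factors below $25/24$ without deletions, and at space $\Omega(n^2/\alpha^3)$ with deletions.

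\smallskip

We show that polynomial inapproximability does not need directed edges, and that the trade-off $n^2/\alpha$ is optimal with deletions but not without them:
\begin{enumerate}
\item In undirected insertion-only streams, the best approximation factor of a deterministic algorithm with $nk$ bits is $n/2^{\Theta(\sqrt{\log n\log k})}$, for all $\log^9 n\le k\le n$. In particular, an $n^{1-\epsilon}$-approximation takes space $n^{1+\Theta(\epsilon^2)}$.
\item In the same setting, randomized algorithms need space $n^{2-o(1)}$ for every factor $n^{o(1)}$, and in semi-streaming space their factor is at least $n^{1/2-o(1)}$.
\item In undirected insertion-deletion streams, an $\alpha$-approximation needs space $\Omega(n^2/(\alpha\log n))$. This is tight up to poly-logarithmic factors.
\item The $\Omega(n^2)$ bound for directed graphs holds even for estimating the length of a longest path. With deletions, it extends to factors of order $n/\log n$.
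\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{graph streaming algorithm} receives an $n$-vertex graph $G$ as a sequence of edge updates and is charged for the memory that it uses. In the \emph{insertion-only} model every update adds an edge, and in the \emph{insertion-deletion} model an update may also remove one. An algorithm is called \emph{semi-streaming} if its space is $\tilde O(n)$, where the tilde hides factors $\poly\log n$. Throughout this paper, algorithms make a single pass.

\subparagraph{The \textsf{Longest Path} Problem}
Let $\lp(G)$ be the largest length of a path in $G$. An $\alpha$-approximation to \textsf{Longest Path} (\textsf{LP}) is a path of length at least $\lp(G)/\alpha$. Offline, constant factors are NP-hard in undirected graphs \cite{kmr97}, and factors $n^{1-\epsilon}$ are NP-hard in directed graphs \cite{bhk04}. Multi-pass streaming algorithms have been studied experimentally \cite{kss16} and for acyclic digraphs \cite{gj26}.

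The one-pass problem was taken up by Konrad and Trehan \cite{kt25}. Their main theorem states that an $n^{1-o(1)}$-approximation in directed graphs requires space $\Omega(n^2)$. For undirected graphs, they gave an $\alpha$-approximation with space $\tilde O(n^2/\alpha)$ in both models. They also proved that factors below $25/24$ need space $n^{1+\Omega(1/\log\log n)}$ without deletions, and that factor $\alpha$ needs space $\Omega(n^2/\alpha^3)$ with deletions. We know of no later improvement of these bounds.

For undirected insertion-only streams, this leaves the best semi-streaming factor anywhere between $25/24$ and $n/\poly\log n$. Narrowing this gap is the first open problem of \cite{kt25}. Are directed edges really the source of the hardness? And is $n^2/\alpha$ the right trade-off?

\subsection{Our Results}

We begin with an algorithm that beats the trade-off $n^2/\alpha$.

\begin{theorem}\label{thm:alg}
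For every $2\le t\le n$, there is a deterministic insertion-only algorithm with space $O(nt^2\log^8 n)$ that, given an undirected graph with $\lp(G)=L\ge1$, outputs a path of length at least
$$\min\Big\{L,\ 2^{\lfloor\frac15\sqrt{\log L\log t}\rfloor}\Big\}\ .$$
Its approximation factor is at most $2n/2^{\frac15\sqrt{\log n\log t}}$.
\end{theorem}

For an $O(n^{1-\epsilon})$-approximation, the space is $\tilde O(n^{1+50\epsilon^2})$ in place of $\tilde O(n^{1+\epsilon})$. In Hamiltonian graphs, semi-streaming space now yields a path of length $2^{\Omega(\sqrt{\log n\log\log n})}$ in place of $\poly\log n$. As in \cite{kt25}, the running time is exponential. Only the constant in the exponent can be improved deterministically:

\begin{theorem}\label{thm:det}
Let $\log n\le k\le n$. A deterministic insertion-only algorithm for undirected \textsf{LP} with space $nk$ has approximation factor at least $n/2^{O(\sqrt{\log n\log k})}$.
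\end{theorem}

\begin{corollary}
For $\log^9n\le k\le n$, the best approximation factor of a deterministic insertion-only algorithm for undirected \textsf{LP} with space $nk$ is $n/2^{\Theta(\sqrt{\log n\log k})}$.
\end{corollary}

Next, we turn to randomized algorithms.

\begin{theorem}\label{thm:rand}
For every $\epsilon>0$ there is a $\delta>0$ such that, for randomized insertion-only algorithms on undirected graphs,
\begin{enumerate}
\item[(a)] an $n^{\delta}$-approximation to \textsf{LP} requires space $\Omega(n^{2-\epsilon})$, and
\item[(b)] an $n^{1/2-\epsilon}$-approximation to \textsf{LP} requires space $\Omega(n^{1+\delta})$.
\end{enumerate}
\end{theorem}

Part (a) shows that the space complexity is $n^{2-o(1)}$ for every factor $n^{o(1)}$. Part (b) raises the semi-streaming bound from $25/24$ to $n^{1/2-o(1)}$. It does not match Theorem~\ref{thm:alg}, and we leave the randomized insertion-only trade-off open for polynomial factors. With deletions, we settle the trade-off: the algorithm of \cite{kt25} is optimal up to poly-logarithmic factors.

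\begin{theorem}\label{thm:del}
There is a constant $c>0$ such that, for $1\le\alpha\le cn/\log n$, a randomized insertion-deletion algorithm needs space $\Omega(n^2/(\alpha\log n))$ to estimate $\lp(G)$ within a factor $\alpha$ in undirected graphs.
\end{theorem}

An algorithm that outputs a path also yields an estimate, so lower bounds for estimation are the stronger kind. We strengthen the directed theorem of \cite{kt25} in this way too, and we improve its factor when deletions are allowed.

\begin{theorem}\label{thm:dir}
In directed graphs, a randomized algorithm needs space $\Omega(n^2)$ to estimate $\lp(G)$
\begin{enumerate}
\item[(a)] within some factor $n^{1-o(1)}$ in the insertion-only model, and
\item[(b)] within a factor $cn/\log n$, for a constant $c>0$, in the insertion-deletion model.
\end{enumerate}
\end{theorem}

\subsection{Our Techniques}

\subparagraph{Algorithm.}
Suppose that we look for a path of length $\ell$. We discard an edge only if both endpoints lie in a small, highly connected \emph{cluster} of the stored graph. The danger is that many discarded edges of an optimal path $P$ rely on the same few vertices. We show that, as long as no path of length $\ell$ has been found, clusters can be chosen online so that every vertex serves only $\poly(\ell)$ edges of $P$.

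This overlap is far larger than the connectivity of a cluster, so we cannot repair all of $P$. Instead, we split $P$ into $\poly(\ell)$ blocks, recurse into $t$ random ones, and shortcut the others. Every cluster then meets only $O(t\log n)$ of the resulting pieces, which is few enough to route them disjointly. This gives a path of length $t^{\Omega(\log L/\log\ell)}$, and equating it with $\ell$ gives Theorem~\ref{thm:alg}.

\subparagraph{Space Lower Bounds.}
As in \cite{kt25}, Alice holds the first part of the stream and Bob the second.

\textit{Undirected Graphs in the Insertion-only Model.}
An induced matching is a weak obstacle in an undirected graph, because a path can reach its vertices from outside. We use the \emph{matching contractors} of Assadi, Bernstein, Langley, Lau and Wang \cite{abllw25}, in which all other edges at one side of a matching lead to a small bottleneck. Bob attaches long paths to that side. For Theorem~\ref{thm:rand}(a), we construct contractors with $n^{2-\epsilon}$ edges and polynomially small bottlenecks. For the other two bounds, Bob attaches recursively built instances, so that the losses multiply, in the spirit of the self-improvement argument of \cite{kmr97}.

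\textit{Directed Graphs.}
Bob chains the edges of an induced matching so that parities of $O(\log n)$ of Alice's bits decide whether the chain continues. This is the hidden hypermatching technique \cite{gkkrw07,vy11}, which was combined with induced matchings in \cite{akl17}.

\textit{Undirected Graphs in the Insertion-deletion Model.}
Following \cite{dk20,kt25}, Bob deletes edges from a randomly permuted dense graph and leaves a large matching together with about $k$ vertices of high degree. On its own, this hides only $k^2$ bits. Our new step is to also leave $\Theta(n/k)$ isolated $k\times k$ blocks. They contain no long path, but Alice cannot tell them from the block that matters, and so $\Omega(nk)$ bits are hidden.

\subsection{Outline}
Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:alg} contains the algorithm. The insertion-only lower bounds are in Section~\ref{sec:undirected} (undirected) and Section~\ref{sec:directed} (directed). Section~\ref{sec:deletion} treats deletions, and Section~\ref{sec:conclusion} lists open problems.

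\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$, the length of a path is its number of edges, and $n$ is assumed to be large. Instances with fewer than $n$ vertices are padded with isolated vertices. Connectivity means vertex connectivity.

\subsection{Ruzsa-Szemer\'edi Graphs and Contractors}
An \emph{$(r,t)$-RS graph} is a bipartite graph that is an edge-disjoint union of $t$ induced matchings of size $r$. There are $n$-vertex RS graphs with $r=n^{1-o(1)}$ and $rt=\Omega(n^2)$ \cite{ams12}. The next definition is from \cite{abllw25}, except that we ask for matchings of equal size.

\begin{definition}[Contractor]
For $m,z\ge1$, an \emph{$(m,z)$-contractor} is a bipartite graph $(U,W,E)$ with a partition of $E$ into matchings of size $m$ that has the following property. For each of these matchings $M$, there is a set $Z_M\subseteq W$ of size at most $z$ such that every edge of $E\setminus M$ with an endpoint in $U\cap V(M)$ has its other endpoint in $Z_M$.
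\end{definition}

\subsection{Streaming Models and Communication}
Graphs are simple, and an insertion-only stream lists every edge once. Space is measured in bits. Randomized algorithms must succeed with probability $2/3$. To estimate $\lp(G)$ within a factor $\alpha$ means to output a number in $[\lp(G)/\alpha,\lp(G)]$.

In our lower bounds, Alice runs an algorithm with space $S$ on her updates and sends its memory state $\Pi\in\{0,1\}^S$ to Bob, who completes the run. Once an input distribution is fixed, we may fix the random bits of the algorithm without lowering its success probability.

\subsection{Depth-first Search and Connectivity}
We use the following two facts. Every vertex counts as its own ancestor and descendant.
\begin{enumerate}
\item[\textbf{P1:}] In a DFS forest of a graph, every edge of the graph joins a vertex to one of its ancestors. If the graph has no path of length $\ell$, then every vertex has at most $\ell$ ancestors, and hence $|E|\le\ell|V|$.
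\item[\textbf{P2:}] (Mader; see \cite[Theorem 1.4.3]{d17}) A graph of average degree at least $4K$ has a $(K+1)$-connected subgraph.
\end{enumerate}
The next lemma is essentially due to Censor-Hillel, Ghaffari and Kuhn \cite{cgk14}. The appendix contains a proof.

\begin{lemma}\label{lem:sample}
Sample the vertices of a $\kappa$-connected graph on at most $n$ vertices independently, each with probability at least $p$. If $\kappa p^2\ge100\log^3n$, then the sample induces a connected graph with probability at least $1-n^{-2}$.
\end{lemma}

\subsection{Hidden Parities}
We write $\mathrm H$ for Shannon entropy and $\mathrm I$ for mutual information. We need the following form of the hidden hypermatching bound \cite{gkkrw07,vy11}, which is also proved in the appendix.

\begin{lemma}\label{lem:parity}
Let $m$ be large, $\lambda=\lceil\log m\rceil$ and $q=\lfloor m/(8\lambda)\rfloor$. Let $Y\in\{0,1\}^m$ and $\Sigma$ be random variables with $\mathrm H(Y\mid\Sigma)\ge(1-\frac1{400})m$. Independently of them, choose disjoint $\lambda$-subsets $T=(T_1,\dots,T_q)$ of $[m]$ uniformly at random. Let $p_j=\bigoplus_{i\in T_j}Y_i$, and let $\bar p$ be the bitwise complement of $p$. Then $(\Sigma,T,p)$ and $(\Sigma,T,\bar p)$ have total variation distance at most $1/10$.
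\end{lemma}

\section{Algorithm}\label{sec:alg}
We round $t$ up to a power of two and set
$$\mu=4t\lceil\log n\rceil\ ,\qquad K=200\mu^2\lceil\log n\rceil^3=O(t^2\log^5n)\ .$$
Subsection~\ref{sec:procedure} gives a procedure that looks for a path of a given length $\ell>K$ and bounds its space. Subsection~\ref{sec:routing} shows when it succeeds.

\subsection{Cluster-based Procedure}\label{sec:procedure}
The procedure is stated in Figure~\ref{fig:alg}. It sorts the edges into \emph{levels} $d\in\{\ell^6,2\ell^6,4\ell^6,\dots\}$, of which at most $\log n$ are used. The stored edges of level $d$ form the graph $H_d$, and $H=\bigcup_dH_d$. For bookkeeping, every edge is oriented from a \emph{tail} to a \emph{head}. Paths and connectivity ignore this orientation. For $d>\ell^6$, two distinct vertices $x,y$ are \emph{$d$-friends} if there are at least
$$\tau_d:=d/\ell^5\ge2\ell$$
vertices $v$ such that both $(v,x)$ and $(v,y)$ are in $H_d$.

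\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
Start with an edgeless rooted forest $T$ on $V$, empty graphs $H_d$, and \emph{load} $0$ at every vertex. For each arriving edge $e$:
\begin{enumerate}
\item Write $e=\{u,u'\}$, where the depth of $u$ in $T$ is at most that of $u'$. Unless $u$ is an ancestor of $u'$, make $u'$ the new parent of $u$.
\item Orient $e=(v,x)$ so that $\deg(v)\le\deg(x)$, where degrees count all edges seen so far, including $e$. Let $d$ be the smallest level with $d\ge\deg(x)$.
\item If $d=\ell^6$, search for a set $J\ni v,x$ of at most $2\ell$ vertices, all of load below $\ell^9$, such that $H_d[J]$ is $K$-connected. If one is found, add $1$ to the load of its vertices.
\item If $d>\ell^6$, search for $K$ edges $(v,y_1),\dots,(v,y_K)$ in $H_d$ such that $x,y_1,\dots,y_K$ are pairwise $d$-friends. If they are found, let $J=\{v,x,y_1,\dots,y_K\}$.
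\item If the search failed, add $e$ to $H_d$. Otherwise, \emph{discard} $e$ and call $J_e:=J$ its \emph{cluster}. Clusters are not stored.
\item If $T$ or $H$ contains a path of length $\ell$, output it and halt.
\end{enumerate}
\end{minipage}}
\caption{The procedure for target length $\ell$.\label{fig:alg}}
\end{figure}

An edge of level $d$ is among the first $d$ edges at both of its endpoints, so $H_d$ has maximum degree at most $d$. Classifying edges by degree on arrival also appears in \cite{hmt26}. Step~1 resembles streaming DFS algorithms \cite{km19}, and its only purpose is to deal with dense inputs.

\begin{lemma}\label{lem:few}
As long as the procedure has not halted, at most $n\ell^2$ edges have arrived.
\end{lemma}
\begin{proof}
Depths in $T$ are below $\ell$ and never decrease, and the ancestors of a vertex change only when its depth increases. Each vertex therefore receives a new parent fewer than $\ell$ times and has at most $\binom\ell2$ proper ancestors over time. Every edge either gives a vertex a new parent or joins a vertex to a proper ancestor.
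\end{proof}

\begin{lemma}\label{lem:space}
As long as the procedure has not halted, $H$ has $O(Kn\log n)$ edges.
\end{lemma}
\begin{proof}
\emph{Level $d=\ell^6$.} By Lemma~\ref{lem:few}, the total load is at most $2n\ell^3$. Hence, at most $2n/\ell^6$ vertices have load $\ell^9$, and they touch at most $2n$ edges of $H_d$. Let $H'$ be $H_d$ without these vertices. It has no $(K+1)$-connected subgraph on at most $2\ell$ vertices: such a subgraph is $K$-connected without its last edge, so that edge would have been discarded. By \textbf{P2}, every set $J$ of at most $2\ell$ vertices spans at most $2K|J|$ edges of $H'$.

Take a DFS forest of $H'$, and consider the vertices whose number of descendants lies in $[2^j,2^{j+1})$. None of them has two incomparable descendants of this kind. They therefore form vertical paths whose top vertices have disjoint subtrees. Let $R$ be one of these paths and $D$ the vertex set of its subtree, so $|R|\le\ell$. All edges with upper endpoint in $R$ lie inside $D$. If $|D|\le\ell$, there are at most $2K|D|$ of them. Otherwise, we cover $D$ by at most $2|D|/\ell$ sets of size at most $\ell$. Each set spans at most $4K\ell$ edges together with $R$, which gives at most $8K|D|$ edges. Summing over $R$ and $j$ shows that $H'$ has at most $8Kn(\log n+1)$ edges.

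\emph{Levels $d>\ell^6$.} Let $A$ be the set of heads in $H_d$. These have degree above $d/2$ in the stream, so $|A|\le4n\ell^2/d$. Take a DFS forest of $H_d$, and delete all vertices with more than $\ell^3$ descendants in $A$. By \textbf{P1}, we delete at most $\ell|A|/\ell^3\le4n/d$ vertices, and thus at most $4n$ edges. Each component of the remaining graph $H'$ lies in the subtree of a remaining vertex, so it contains at most $\ell^3$ vertices of $A$.

Call an edge $(v,x)$ of $H'$ \emph{early} if, on its arrival, some edge $(v,y)$ of $H'$ was already stored and $x,y$ were not yet $d$-friends. Storing $(v,x)$ gives $x$ and $y$ a new common tail, so a pair $\{x,y\}$ accounts for at most $\tau_d$ early edges. Since $x$ and $y$ lie in the same component of $H'$, there are at most $\tau_d\ell^3|A|/2\le2n$ early edges.

No vertex is the tail of $K+1$ edges of $H'$ that are not early. Their heads would be pairwise $d$-friends on arrival of the last one, which would then have been discarded. Hence $H_d$ has at most $(K+6)n$ edges.
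\end{proof}

\subsection{Routing a Long Path}\label{sec:routing}
Suppose that the stream ends and the procedure has not halted. Let $H^+$ be obtained from $H$ by joining any two vertices that have at least $2\ell$ common neighbors in $H$. This graph has two properties.
\begin{itemize}
\item $H^+$ has no path of length $\ell$. Otherwise, we could replace the new edges of the path, one at a time, by detours through unused common neighbors, and obtain a path of length at least $\ell$ in $H$.
\item Every cluster has at most $2\ell$ vertices and induces a $K$-connected subgraph of $H^+$. For a cluster from Step~4, this subgraph is a clique on $K+2$ vertices with at most one edge missing.
\end{itemize}

Fix a path $P$ in $G$. From now on, we consider only the clusters of the discarded edges of $P$. For a vertex $w$, let $N_w$ be the union of the clusters that contain $w$.

\begin{lemma}\label{lem:overlap}
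For every vertex $w$, we have $|N_w|\le4\ell^{10}$.
\end{lemma}
\begin{proof}
Suppose that $w$ has $f$ $d$-friends. The at most $d$ neighbors of $w$ in $H_d$ are the tails of at least $f\tau_d$ edges into these friends. By \textbf{P1}, $f\tau_d\le\ell(f+d)\le f\tau_d/2+\ell d$, and so $f\le2\ell^6$.

The vertex $w$ lies in $J_e$ for at most $\ell^9$ edges $e$ of level $\ell^6$. If $w\in J_e$ and $e$ has level $d>\ell^6$, then $w$ is an endpoint of $e$ or a $d$-friend of its head. Since $P$ has maximum degree two, $w$ lies in at most $\ell^9+2+4\ell^6\log n\le2\ell^9$ clusters, each of size at most $2\ell$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $P$ has length $\ell^{12h}$ for an integer $h$, then it can be cut into at least $t^h$ edge-disjoint subpaths of positive length, called \emph{pieces}, such that every set $N_w$ meets at most $\mu$ pieces.
\end{lemma}
\begin{proof}
Let $b=\ell^{12}$. Arrange the edges of $P$ in a complete $b$-ary tree of \emph{blocks}, where a block of height $j$ consists of $b^j$ consecutive edges. We select the root. For each selected block of positive height, we split its children into $t$ equal groups and independently select one uniformly random child from each group. We then cut $P$ at both ends of every selected block. Each piece is either one of the $t^h$ selected single edges or a maximal run of unselected children of a selected block.

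Fix $w$, and let $E_w$ be the set of at most $8\ell^{10}$ edges of $P$ that touch $N_w$. If $X$ selected blocks contain an edge of $E_w$, then $N_w$ meets at most $(t+1)X$ pieces. We claim that $\Exp2^X\le4$, and we prove this by induction for the count within any selected block. For height $0$, the count is at most $1$. For larger heights, suppose that $n_i$ children in group $i$ contain an edge of $E_w$. The other children contribute nothing, so
$$\Exp2^X\le2\prod_{i=1}^t\Big(1+\frac{3n_it}{b}\Big)\le2\exp\Big(\frac{24\ell^{10}t}{b}\Big)\le2e^{24/\ell}\le4\ .$$
By Markov's inequality, $X>2\log n$ has probability at most $4/n^2$. A union bound over $w$ completes the proof, since $2(t+1)\log n\le\mu$.
\end{proof}

\begin{lemma}\label{lem:halts}
If $\lp(G)\ge\ell^{12h}$ for an integer $h$ with $t^h\ge\ell$, then the procedure outputs a path of length $\ell$.
\end{lemma}
\begin{proof}
Suppose not. Take a path $P$ of length $\ell^{12h}$, and let $P_1,\dots,P_r$ be its pieces, in order. Let $G^*$ be $H^+$ with every cluster completed to a clique, so that $P\subseteq G^*$. Let $Q_i$ be a shortest path in $G^*[V(P_i)]$ between the ends of $P_i$, and call the vertices of all $Q_i$ \emph{reserved}. A shortest path has at most two vertices in any clique, and a cluster is contained in $N_w$ for each of its vertices $w$. Thus, every cluster has at most $2\mu$ reserved vertices.

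Independently, every unreserved vertex $w$ with $N_w\ne\varnothing$ joins a uniformly random one of the at most $\mu$ pieces that meet $N_w$.

Consider an edge $\{u,v\}$ of $Q_i$ that is not in $H^+$. It lies in a cluster $J$. The set $J'$ of unreserved vertices of $J$ induces a $(K/2)$-connected subgraph of $H^+$, and both $u$ and $v$ have at least $K/2$ neighbors in $J'$. Every $w\in J'$ joins $P_i$ with probability at least $1/\mu$, because $u\in N_w$. By Lemma~\ref{lem:sample}, with probability at least $1-n^{-2}-2e^{-K/(2\mu)}$, the vertices of $J'$ that join $P_i$ induce a connected graph and include neighbors of both $u$ and $v$. There are at most $n$ edges $\{u,v\}$ to consider, so some outcome works for all of them.

In this outcome, the ends of each $P_i$ are joined by a path of $H^+$ that uses only vertices of $Q_i$ and vertices that joined $P_i$. These paths are disjoint, except that consecutive ones share an end. Together they form a path of length at least $r\ge t^h\ge\ell$ in $H^+$, a contradiction.
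\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We run the procedure for all powers of two $\ell$ with $K<\ell\le n$. We also store the first $Kn+1$ edges, or all edges if there are fewer. By \textbf{P1}, these contain a path of length $\min\{L,K\}$. We output the longest path found. By Lemma~\ref{lem:space}, the space is $O(Kn\log^3n)=O(nt^2\log^8n)$, and all searches can be done by enumeration within this space.

Let $\ell=2^{\lfloor\frac15\sqrt{\log L\log t}\rfloor}$. If $\ell\le K$, we are done. Otherwise, $\ell>t$ and
$$h:=\Big\lfloor\frac{\log L}{12\log\ell}\Big\rfloor\ge\Big\lfloor\frac{2\log\ell}{\log t}\Big\rfloor\ge\frac{\log\ell}{\log t}\ ,$$
so Lemma~\ref{lem:halts} applies. The approximation factor follows since the convex function $x-\frac15\sqrt{x\log t}$ attains its maximum on $[0,\log n]$ at $x=\log n$.
\end{proof}

\section{Insertion-only Lower Bounds for Undirected Graphs}\label{sec:undirected}
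We construct two families of contractors in Subsection~\ref{sec:contractors}, turn contractors into \textsf{LP} instances in Subsection~\ref{sec:towers}, and choose the parameters in Subsection~\ref{sec:parameters}.

\subsection{Two Families of Contractors}\label{sec:contractors}
The first family is the projection construction of \cite{abllw25}, with the parameters left free.

\begin{lemma}\label{lem:sparse}
Let $a,s,\theta,d$ be positive integers with $d\ge a+s$ and $d\ge e\,2^{a/\theta}s^2/\theta$. There is a $(2^s,2^{a+\theta})$-contractor with $|U|=2^d$, $|W|=2^{a+s}\le|U|$ and $|E|=2^{a+d}$.
\end{lemma}
\begin{proof}
A random $s$-subset of $[d]$ shares at least $\theta$ elements with a fixed one with probability at most $\binom s\theta(s/d)^\theta\le(es^2/(\theta d))^\theta\le2^{-a}$. We can therefore greedily choose $2^a$ sets $S_j$ of size $s$ with pairwise intersections below $\theta$.

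Let $U=\{0,1\}^d$ and $W=\{(j,y):y\in\{0,1\}^{S_j}\}$, and join every $u\in U$ to $(j,u|_{S_j})$ for all $j$. Fixing $j$ and the coordinates of $u$ outside $S_j$ gives a matching of size $2^s$, and these matchings partition the edges. On the $U$-side of such a matching, $u|_{S_{j'}}$ takes at most $2^\theta$ values for each $j'\ne j$.
\end{proof}

The second family is dense. It uses points on a sphere and layers defined by inner products, two ideas familiar from RS graphs \cite{flnrrs02,ams12}. The contraction comes from choosing a layer at which a half-space shrinks quickly.

\begin{lemma}\label{lem:dense}
Let $q\ge2$ be a power of two, let $d$ be a multiple of $q^2$, and let $\beta=2^{d/q^2}$. For some power of two $m$, there is an $(m,m/\beta)$-contractor with $|U|\le(2q)^d$, $|W|=q^d$ and $|E|\ge(q^2/14)^d/(dq^4)$.
\end{lemma}
\begin{proof}
Let $W=\{1,\dots,q\}^d$, and let $U$ be a separate copy of $\{1-q,\dots,q-1\}^d$. At least $q^d/(dq^2)$ points of $W$ have the same Euclidean norm. The number of integer vectors of squared norm below $2d$ is at most
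$$\sum_{v\in\mathbb Z^d}e^{d-\|v\|^2/2}=\Big(e\sum_{i\in\mathbb Z}e^{-i^2/2}\Big)^d\le7^d\ .$$
Greedily, we obtain a set $\mathcal C\subseteq W$ of at least $(q/7)^d/(dq^2)$ points of equal norm with pairwise squared distances at least $2d$.

For $c\in\mathcal C$, let $W_j(c)=\{w\in W:\langle w,c\rangle\le(q^2-j)d\}$. Since $W_0(c)=W$ and $W_{q^2}(c)=\varnothing$, some $j<q^2$ satisfies
$$|W_j(c)|\ge q^d\beta^{-j}\qquad\text{and}\qquad|W_{j+1}(c)|<q^d\beta^{-j-1}\ .$$
We keep a fraction of at least $1/q^2$ of $\mathcal C$ that shares the same $j$, and we set $m=q^d\beta^{-j}\ge\beta(q/2)^d$. For each remaining $c$, we choose $m$ points $w\in W_j(c)$ and join each of them to $w-c\in U$. This gives edge-disjoint matchings $M_c$ with the claimed total size.

Suppose that $M_c$ joins $w$ to $u=w-c$. Any other edge at $u$ ends in $w'=w-c+c'$ for some $c'\ne c$. As $\|c\|=\|c'\|$,
$$\langle w',c\rangle=\langle w,c\rangle-\tfrac12\|c-c'\|^2\le(q^2-j-1)d\ .$$
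We can thus take $Z_{M_c}=W_{j+1}(c)$.
\end{proof}

\subsection{Hard Instances}\label{sec:towers}
Our instances are described in Figure~\ref{fig:towers}. Alice's bits are encoded by twin vertices, as in \cite{kt25}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Parameters:} Integers $h,\omega\ge1$ and, for each $i\in[h]$, an $(m_i,z_i)$-contractor $(U_i,W_i,E_i)$ and an integer $r_i\le m_i$.

\medskip
\textbf{Alice:} For each $i$, take a \emph{pool} of disjoint copies of the $i$th contractor. Replace every $W$-vertex $w$ by two \emph{twins} $w^0,w^1$. For every edge $e=\{u,w\}$ of every copy, Alice holds a bit $X_e$ and inserts $\{u,w^{X_e}\}$.

\medskip
\textbf{Bob:} A \emph{tower} of height $0$ is a path on $\omega$ new vertices, and its ends are its \emph{terminals}. A tower of height $i\ge1$ is built as follows, where $r=r_i$.
\begin{enumerate}
\item Take two unused copies from pool $i$, a matching $M$ of the first, and a matching $M'$ of the second. Choose distinct edges $\{u_j,w_j\}\in M$ and $\{u'_j,w'_j\}\in M'$, for $j\in[r]$.
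\item Build $r$ towers of height $i-1$, the \emph{children}. Join one terminal of child $j$ to $u_j$ and the other to $u'_j$.
\item For $j<r$, join both twins of $w'_j$ to both twins of $w_{j+1}$.
\item Add two new vertices as terminals. Join one to both twins of $w_1$ and the other to both twins of $w'_r$.
\end{enumerate}
The tower consists of the two copies, the children and the terminals. Bob builds one tower of height $h$.
\end{minipage}}
\caption{Instances for undirected insertion-only streams.\label{fig:towers}}
\end{figure}

The terminals of a tower are joined by a path that runs through all of its children in order. Hence, for every $X$,
$$\lp(G)\ge L_0:=\omega\, r_1\cdots r_h\ .$$

Let $B$ be a set of edges of the copies. We think of $B$ as the edges whose bits Bob knows. Let $G_B$ consist of Bob's edges and of Alice's edges that stem from $B$. Child $j$ of a tower is \emph{open} if both $\{u_j,w_j\}$ and $\{u'_j,w'_j\}$ are in $B$. For a tower $Q$, let $f(Q)$ be the largest number of vertices on a path of $G_B$ inside $Q$. A path in an unused copy from pool $i$ has at most $4|W_i|+1$ vertices, which is below all bounds that we derive for the top tower.

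\begin{lemma}\label{lem:tower}
Every tower $Q$ of height $i\ge1$ has a set $\mathcal J$ of children, of which at most $10z_i$ are not open, such that
$$f(Q)\le16|W_i|+2\sum_{Q'\in\mathcal J}f(Q')\ .$$
\end{lemma}
\begin{proof}
Let $R$ be a path that attains $f(Q)$, and let $\mathcal J$ be the set of children that it meets. The two copies contain $4|W_i|$ twins. A $U$-vertex has at most one neighbor that is not a twin, so each inner $U$-vertex of $R$ is next to a twin on $R$. Outside the children, $R$ thus has at most $4|W_i|+(8|W_i|+2)+2\le16|W_i|$ vertices. A child is attached by two edges, so $R$ meets it in at most two subpaths.

Suppose that $R$ meets child $j$, and that no end of $R$ lies in this child or in $\{u_j,u'_j\}$. Then $R$ continues from both $u_j$ and $u'_j$ to twins. If the child is not open, one of these twins belongs to a vertex of $Z_M\cup Z_{M'}$. There are at most $4z_i$ such twins, each with at most two neighbors on $R$. Hence, at most $8z_i+2\le10z_i$ children in $\mathcal J$ are not open.
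\end{proof}

Next, we show that a message is not much more useful than a set of known edges. The second part uses the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{gpw17}.

\begin{lemma}\label{lem:known}
Consider an algorithm with space $S$.
\begin{enumerate}
\item If it is deterministic, then there are an input $X$ and a set $B$ with $|B|\le S$ such that, however Bob builds his tower, the output is a path of $G_B$.
\item Let Bob's choices be random and independent of $X$. Suppose that, for every fixed $X$ and $B$ with $|B|\le2S+10$, with probability at least $3/4$ no path of $G_B$ has more than $F$ vertices. Then the approximation factor is at least $L_0/(10F)$, even if the algorithm is randomized.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the number of Alice's bits. For the first part, some message is sent on at least $2^{N-S}$ inputs. Let $X$ be one of them, and let $B$ be the set of positions on which all of them agree. Then $|B|\le S$. The output is valid for all these inputs, so it lies in $G_B$.

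For the second part, let $X$ be uniform and fix the random bits of the algorithm. We split the inputs of each message into \emph{parts}. While the set $A$ of its remaining inputs has size at least $2^{N-S-5}$, we choose a maximal set $B$ such that $\Pr_{X\in A}[X_B=y]\ge2^{-|B|/2}$ for some $y$, and we remove the part $\{X\in A:X_B=y\}$. Since $2^{N-|B|}\ge2^{-|B|/2}|A|$, we have $|B|\le2S+10$. By maximality, any $j$ bits outside $B$ take prescribed values with probability at most $2^{-j/2}$ within the part. The probability that $X$ lies in no part is at most $2^{-5}$.

Given the part and Bob's choices, both $G_B$ and the output are fixed. If the output uses at least ten edges of Alice from outside $B$, it is valid with probability at most $2^{-5}$. If it uses fewer and is valid, it splits into at most ten paths of $G_B$. A valid path on more than $10F$ vertices is therefore output with probability at most $\frac1{32}+\frac1{32}+\frac14<\frac23$.
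\end{proof}

\subsection{Choosing the Parameters}\label{sec:parameters}
Against a deterministic algorithm, Bob can avoid open children altogether.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $a=2\lceil\log k\rceil+8$ and $\lambda_0=\lfloor\log n\rfloor-a/2$. If $\lambda_0<100a$, then $\log k=\Omega(\log n)$ and the theorem is trivial. Otherwise, we set $\omega=1$ and choose the contractors from the top height downwards, starting with $\lambda=\lambda_0$. While $\lambda\ge100a$, we apply Lemma~\ref{lem:sparse} with
$$\theta=a\ ,\qquad s=\lfloor\sqrt{a\lambda/8}\rfloor\ ,\qquad d=\lambda-3\ ,$$
take a pool of $2^{\lambda_0-d}$ copies, set $r=2^{s-1}$, and decrease $\lambda$ by $s-1$. The lemma applies because $2es^2/a\le0.7\lambda\le d$ and $a+s\le d$. Each step decreases $\sqrt\lambda$ by at least $(s-1)/(2\sqrt\lambda)=\Omega(\sqrt a)$. Hence $h=O(\sqrt{\log n/a})$, and also $h\le\log n\le k$.

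At the height where the parameter is $\lambda$, there are $2^{\lambda_0-\lambda}$ towers, and they use a quarter of the pool. In particular, $L_0\ge2^{\lambda_0-100a}=n/2^{O(a)}$. Each pool has at most $3\cdot2^{\lambda_0}$ vertices, and Bob adds at most $3\cdot2^{\lambda_0}$ new ones. As $2^{\lambda_0}\le n/(16k)$, there are at most $n$ vertices.

Let $B$ be given by the first part of Lemma~\ref{lem:known}. Each pool has $2^{\lambda_0+a}\ge8nk\ge8|B|$ edges. So at least three quarters of its copies have at most half of their edges in $B$, and each of these copies has a matching with at least $2^{s-1}$ edges outside $B$. Bob uses only such edges, and then no child is open. We have $z_i=2^{2a}$ and $|W_i|\le2^{a+\sqrt{a\log n}}$. By Lemma~\ref{lem:tower}, the output has at most
$$2^{O(ah)}\max_i|W_i|=2^{O(\sqrt{a\log n})}$$
vertices. Comparing this with $L_0$ proves the theorem.
\end{proof}

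\begin{proof}[Proof of Theorem~\ref{thm:rand}(a)]
Fix a power of two $q$ with $7/\log(2q)\le\epsilon$. Let $d$ be the largest multiple of $q^2$ with $8(2q)^d\le n$, so that $n=\Theta((2q)^d)$. We use $h=1$, two copies of the contractor of Lemma~\ref{lem:dense}, $r_1=m$ and $\omega=(2q)^d/m$. There are at most $n$ vertices, and $L_0=(2q)^d$. Bob chooses the matching $M$ uniformly at random.

Suppose that $2S+10\le|E|/\beta$. For $|B|\le2S+10$, the expected number of open children is at most $m|B|/|E|\le m/\beta$. With probability at least $3/4$ it is at most $4m/\beta$, and then Lemma~\ref{lem:tower} bounds the number of vertices on a path of $G_B$ by
$$16q^d+28\omega m/\beta\le44L_0/\beta\ .$$
By Lemma~\ref{lem:known}, the approximation factor is at least $\beta/440$, which exceeds $n^\delta$ for some $\delta>0$ that depends only on $q$. Finally, $|E|/\beta\ge(q^2/32)^d=(2q)^{2d}/2^{7d}=\Omega(n^{2-\epsilon})$.
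\end{proof}

A randomized algorithm may store a few copies entirely, and then all children of some towers are open. We show that these towers are too rare to help at two consecutive heights.

\begin{proof}[Proof of Theorem~\ref{thm:rand}(b)]
Fix an integer $g\ge\max\{3,8/\epsilon\}$. Hidden constants may depend on $g$. We apply Lemma~\ref{lem:sparse} with
$$\theta=\Big\lfloor\frac{\log n}{12g^32^g}\Big\rfloor\ ,\qquad a=g\theta\ ,\qquad s=2(g-1)\theta\ ,\qquad d=12g^22^g\theta\ .$$
Then $m,|W|\le2^d\le n^{1/g}$, $\sqrt m=2^{a-\theta}$ and $z=m^{1/2+1/(g-1)}$. We use this contractor at all $h=\lfloor(1-2/g)\log n/s\rfloor=O(1)$ heights, with $r_i=m$ and $\omega=1$. Thus $n^{1-3/g}\le L_0=m^h\le n^{1-2/g}$. Every pool gets $\lfloor n/(6h2^d)\rfloor$ copies. Then there are at most $n$ vertices, each pool has $\Omega(n2^a)$ edges, and Bob uses at most half of each pool. Whenever he needs a copy, he chooses an unused copy, one of its matchings, and an order of that matching, all uniformly at random.

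Let $S\le n2^{\theta/2}$, and fix $B$ with $|B|\le2S+10$. Then $B$ contains at most a fraction $1/(2\sqrt m)$ of the edges of any pool. When Bob takes a new copy, the $j$th edge of its matching is uniform among the edges of the unused copies. Given all earlier choices, it therefore lies in $B$ with probability at most $1/\sqrt m$.

Let $\phi(Q)\le m$ be the number of open children of a tower $Q$, with $\phi=0$ at height $0$. An open child needs one edge of $B$ in each of the two copies. So the expectation of $\phi(Q)$, given the choices made before the copies of $Q$ are taken, is at most $1$. Using $2^x\le1+x$ for $x\in[0,1]$, the children $Q'$ of any one tower satisfy
$$\Exp2^{\sum_{Q'}\phi(Q')/m}\le(1+1/m)^m\le e\ .$$
By Markov's inequality and a union bound, with probability at least $1-e/n$, every tower has $\sum_{Q'}\phi(Q')\le2m\log n\le z^2/4$.

In this event, we claim that every tower $Q$ of height $i$ satisfies
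$$f(Q)\le16|W|\big(\gamma^i+2\phi(Q)\gamma^{i-1}\big)\ ,\qquad\text{where }\gamma=30z\ .$$
This is clear for $i=0$. For $i\ge1$, Lemma~\ref{lem:tower} and induction give
$$\frac{f(Q)}{16|W|}\le1+2\big(10z+\phi(Q)\big)\gamma^{i-1}+4\gamma^{i-2}\sum_{Q'}\phi(Q')\le22z\gamma^{i-1}+2\phi(Q)\gamma^{i-1}\ ,$$
which proves the claim. Lemma~\ref{lem:known} now applies with $F=O(|W|mz^h)=O(n^{1/2+4/g})$. The approximation factor is thus $\Omega(n^{1/2-7/g})$, which exceeds $n^{1/2-\epsilon}$. Since $2^{\theta/2}=n^{\Omega(1)}$, the theorem follows.
\end{proof}

\section{Insertion-only Lower Bound for Directed Graphs}\label{sec:directed}
This section and the next use the construction in Figure~\ref{fig:chain}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Alice:} Given a bipartite graph $(A,B,E)$, Alice holds a uniform $X\in\{0,1\}^E$. Every vertex $v$ has two copies $v^0,v^1$. For each edge $ab\in E$ with $a\in A$ and each $c\in\{0,1\}$, she inserts $(a^c,b^{c\oplus X_{ab}})$.

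\medskip
\textbf{Bob:} Given a matching $M=\{a_1b_1,\dots,a_mb_m\}\subseteq E$, let $Y_i=X_{a_ib_i}$, and let $\lambda,q,T,p$ be as in Lemma~\ref{lem:parity}. Bob receives $T$ and a vector $w$, which is $p$ or $\bar p$ according to a fair coin.
\begin{enumerate}
\item For consecutive elements $i<i'$ of a set $T_j$, he inserts $(b_i^0,a_{i'}^0)$ and $(b_i^1,a_{i'}^1)$.
\item For $j<q$, $i=\max T_j$ and $i'=\min T_{j+1}$, he inserts $(b_i^{w_j},a_{i'}^0)$.
\end{enumerate}
The \emph{chain graph} consists of Bob's edges and of Alice's edges that stem from $M$.
\end{minipage}}
\caption{Chaining the edges of a matching.\label{fig:chain}}
\end{figure}

\begin{lemma}\label{lem:chain}
If $w=p$, the chain graph has a directed path of length at least $m/5$. If $w=\bar p$, each of its components, with directions ignored, has at most $4\lambda$ vertices.
\end{lemma}
\begin{proof}
After Step~1, each $T_j$ yields two disjoint paths $R_j^0,R_j^1$ on $2\lambda$ vertices, where $R_j^c$ starts with superscript $c$ and ends with superscript $c\oplus p_j$. If $w=p$, Step~2 joins $R_j^0$ to $R_{j+1}^0$ for all $j<q$, which gives length $2q\lambda-1\ge m/5$. If $w=\bar p$, it joins $R_j^1$ to $R_{j+1}^0$, so that each of these paths is joined to at most one other.
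\end{proof}

To decide between $w=p$ and $w=\bar p$ with probability $2/3$, Bob's views in the two cases must have total variation distance at least $1/3$. By Lemma~\ref{lem:parity}, this is impossible if his view is determined by $(\Sigma,T,w)$ for some $\Sigma$ such that $T$ is independent of $(Y,\Sigma)$ and
\begin{equation}\label{eq:entropy}
\mathrm H(Y\mid\Sigma)\ge\big(1-\tfrac1{400}\big)m\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dir}(a)]
Take an $(r,t)$-RS graph on at most $n/2$ vertices with $r=n^{1-o(1)}$, $rt=\Omega(n^2)$ and induced matchings $M_1,\dots,M_t$. Let $M=M_J$ for a uniform $J\in[t]$, and let $\Sigma=(\Pi,J)$. Then
$$\mathrm H(Y\mid\Sigma)=\frac1t\sum_j\mathrm H(X_{M_j}\mid\Pi)\ge\frac1t\,\mathrm H(X\mid\Pi)\ge r-\frac St\ ,$$
so \eqref{eq:entropy} holds if $S\le rt/400$.

An inner vertex of a directed path has both an incoming and an outgoing edge, so it is a copy of a vertex of $M$. As $M$ is induced, the path without its two ends lies in the chain graph. By Lemma~\ref{lem:chain}, $\lp(G)\ge r/5$ if $w=p$, and $\lp(G)\le4\lambda+1$ if $w=\bar p$. An estimate within a factor $r/(30\lambda)=n^{1-o(1)}$ would distinguish the two cases.
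\end{proof}

\section{Insertion-deletion Lower Bounds}\label{sec:deletion}
Let $g,k\ge1$ be integers, $m=gk$ and $N=2m-1$. We partition $[N]$ into $[m]$, a set $Z$ of size $k-1$, and sets $D_2,\dots,D_g$ of size $k$. We define two sets of cells of an $N\times N$ matrix:
\begin{align*}
\Delta&=\{(i,i):i\in[m]\}\ ,\\
F&=(Z\times Z)\cup(Z\times[m])\cup([m]\times Z)\cup\bigcup_{j=2}^g(D_j\times D_j)\ .
\end{align*}

Alice proceeds as in Figure~\ref{fig:chain} with the complete bipartite graph $K_{N,N}$, so $X$ is a uniform $N\times N$ matrix. Let $\pi$ be a pair of independent uniform permutations of the rows and of the columns, unknown to Alice. For a cell $e$, let $X'_e=X_{\pi(e)}$. For a set $C$ of cells, let $X'_{-C}$ denote the entries of $X'$ outside $C$.

Bob receives $\pi$ and $X'_{-(F\cup\Delta)}$. He deletes Alice's edges of all cells outside $\pi(F\cup\Delta)$, and then inserts his edges for the matching $M=\pi(\Delta)$, where $Y_i=X'_{(i,i)}$. The graph is simple at all times. His view is determined by $T$, $w$ and
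$$\Sigma=\big(\Pi,\pi,X'_{-(F\cup\Delta)}\big)\ .$$

\begin{lemma}\label{lem:decoy}
If $S\le mk/400$, then \eqref{eq:entropy} holds.
\end{lemma}
\begin{proof}
Fix $i\in[m]$. Let $D_1=Z\cup\{i\}$ and $C=\bigcup_{j=1}^g(D_j\times D_j)$. This is a union of $g$ blocks of size $k\times k$ on disjoint rows and columns, so $|C|=mk$. The entries of $X'$ are independent given $\pi$, and hence
$$\sum_{e\in C}\mathrm I(X'_e:\Pi\mid\pi,X'_{-C})\le\mathrm I(X'_C:\Pi\mid\pi,X'_{-C})\le S\ .$$
The row and column permutations that preserve $C$ act transitively on $C$. So the distribution of the pair $(\pi(e),\pi(C))$ is the same for all $e\in C$. As $\Pi$ depends only on $X$, all terms of the sum are equal. The term for $e=(i,i)$ gives
$$\mathrm H(Y_i\mid\Pi,\pi,X'_{-C})\ge1-\frac S{mk}\ .$$
Since $C\subseteq F\cup\{(i,i)\}$, the variables in this conditioning determine $\Sigma$ and all $Y_{i'}$ with $i'\ne i$. Thus $\mathrm H(Y_i\mid\Sigma,Y_1,\dots,Y_{i-1})\ge1-\frac1{400}$, and the chain rule completes the proof.
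\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
We ignore all directions. Let $c=1/2000$, $k=\lfloor cn/(\alpha\log n)\rfloor\ge1$ and $g=\lfloor n/(8k)\rfloor$. Then $m\ge n/16$, and the graph has $4N\le n$ vertices.

If $w=p$, then $\lp(G)\ge m/5\ge n/80$. Suppose that $w=\bar p$. Each block $D_j\times D_j$ with $j\ge2$ yields $4k$ vertices that are disconnected from the rest. The rest consists of the chain graph and the $4(k-1)$ vertices that stem from $Z$. Removing the latter splits any path into fewer than $4k$ paths of the chain graph. By Lemma~\ref{lem:chain},
$$\lp(G)\le4k(4\lambda+1)\le20k\log n\le\frac n{100\alpha}\ .$$
An estimate within a factor $\alpha$ therefore distinguishes the two cases. By Lemma~\ref{lem:decoy}, this requires $S>mk/400=\Omega(n^2/(\alpha\log n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}(b)]
We keep the directions and set $g=1$ and $k=m=\lfloor n/8\rfloor$. After Bob's deletions, $M$ is an induced matching. As in part (a), $\lp(G)\ge m/5$ if $w=p$, and $\lp(G)\le4\lambda+1$ if $w=\bar p$. The ratio is $\Omega(n/\log n)$, and Lemma~\ref{lem:decoy} gives $S>m^2/400$.
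\end{proof}

\section{Conclusion}\label{sec:conclusion}
We determined the one-pass complexity of undirected \textsf{Longest Path} in three settings. With deletions, an $\alpha$-approximation takes space $\tilde\Theta(n^2/\alpha)$. Without deletions, every factor $n^{o(1)}$ takes space $n^{2-o(1)}$, and the best deterministic factor in space $nk$ is $n/2^{\Theta(\sqrt{\log n\log k})}$. We also extended the quadratic lower bound for directed graphs to estimation. Two questions remain.

First, how much does randomness help in undirected insertion-only streams? The best semi-streaming factor now lies between $n^{1/2-o(1)}$ and $n/2^{\Omega(\sqrt{\log n\log\log n})}$. By Theorem~\ref{thm:det}, a factor $n^{1-\Omega(1)}$ could only be achieved by a randomized algorithm.

Second, does Theorem~\ref{thm:dir}(b) hold without deletions? In the insertion-only model, our factor is limited by the same RS graphs as that of \cite{kt25}.

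\begin{thebibliography}{99}
\bibitem{ams12} N. Alon, A. Moitra, B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC 2012.
\bibitem{abllw25} S. Assadi, A. Bernstein, Z. Langley, L. C. Lau, R. Wang. Streaming and communication complexity of load-balancing via matching contractors. SODA 2025. arXiv:2410.16094.
\bibitem{akl17} S. Assadi, S. Khanna, Y. Li. On estimating maximum matching size in graph streams. SODA 2017.
\bibitem{bhk04} A. Bj\"orklund, T. Husfeldt, S. Khanna. Approximating longest directed paths and cycles. ICALP 2004.
\bibitem{cgk14} K. Censor-Hillel, M. Ghaffari, F. Kuhn. A new perspective on vertex connectivity. SODA 2014.
\bibitem{dk20} J. Dark, C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. CCC 2020.
\bibitem{d17} R. Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.
\bibitem{flnrrs02} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
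\bibitem{gkkrw07} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
\bibitem{gj26} P. Ghosh, A. Janfaza. Square-root pass semi-streaming algorithms for digraph problems. arXiv:2611.03594, 2026.
\bibitem{gpw17} M. G\"o\"os, T. Pitassi, T. Watson. Query-to-communication lifting for BPP. FOCS 2017.
\bibitem{hmt26} G. Hoppenworth, S. Mahabadi, J. Tarnawski. Improved sparsification for load balancing. arXiv:2611.39329, 2026.
\bibitem{kmr97} D. Karger, R. Motwani, G. D. S. Ramkumar. On approximating the longest path in a graph. \emph{Algorithmica} 18, 1997.
\bibitem{km19} S. Khan, S. K. Mehta. Depth first search in the semi-streaming model. STACS 2019.
\bibitem{kss16} L. Kliemann, C. Schielke, A. Srivastav. A streaming algorithm for the undirected longest path problem. ESA 2016.
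\bibitem{kt25} C. Konrad, C. Trehan. Constructing long paths in graph streams. ESA 2025. arXiv:2508.16022.
\bibitem{o14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{vy11} E. Verbin, W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
\end{thebibliography}

\appendix
\section{Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We show that the sample contains a connected dominating set, which implies that it is connected. We may assume that it contains the union of $R=\lceil\log n\rceil+1$ independent rounds, each of which samples every vertex with probability $p'=p/R$. Note that $\kappa p'^2\ge25\log n$. All degrees are at least $\kappa$, so the first round is dominating except with probability $ne^{-\kappa p'}\le n^{-24}$.

Let $D$ be the dominating set sampled so far, and let $C\ne D$ be one of its components. By Menger's theorem, there are $\kappa$ paths from $C$ to $D\setminus C$ whose interiors are non-empty, disjoint and outside $D$. On each path, consider the first inner vertex that has a neighbor in $D\setminus C$. Its predecessor lies in $C$ or, since $D$ is dominating, has a neighbor in $C$. This gives $\kappa$ disjoint sets of at most two vertices, each of which connects $C$ to another component.

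The next round samples one of these sets except with probability $e^{-\kappa p'^2}\le n^{-25}$. New vertices create no new components. By a union bound, with probability at least $1-n^{-2}$, every round at least halves the number of components until only one remains.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Call a pair $(y,\sigma)$ \emph{heavy} if $\Pr[Y=y\mid\Sigma=\sigma]>2^{-15m/16}$, and let $\eta$ be the probability that $(Y,\Sigma)$ is heavy. Each $\sigma$ is in at most $2^{15m/16}$ heavy pairs. Hence $\mathrm H(Y\mid\Sigma)\le1+m-\eta m/16$, which gives $\eta\le0.04+16/m$.

Fix $\sigma$. Let $f(y)=2^m\Pr[Y=y\mid\Sigma=\sigma]$ if $(y,\sigma)$ is not heavy, and $f(y)=0$ otherwise. Then $0\le f\le2^{m/16}$ and $\Exp f\le1$. The hypercontractive inequality \cite[Chapter 9]{o14} states that the Fourier coefficients of $f$ satisfy $\sum_{A\subseteq[m]}\rho^{|A|}\hat f(A)^2\le\|f\|_{1+\rho}^2$ for $0\le\rho\le1$. Here, the right side is at most $2^{\rho m/8}$. For $1\le j\le m/8$, we choose $\rho=8j/m$ and obtain
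$$\sum_{|A|=j}\hat f(A)^2\le\Big(\frac m{8j}\Big)^j2^j\le4^{-j}\binom mj\ .$$
For $I\subseteq[q]$, the set $T_I=\bigcup_{j\in I}T_j$ is uniform among the sets of size $|I|\lambda\le m/8$. Therefore,
$$\Exp_T\sum_{I\ne\varnothing}\hat f(T_I)^2\le\sum_{i\ge1}q^i4^{-i\lambda}\le\frac2m\ .$$

For fixed $T$, the measure with density $f$ induces a measure on the parity vectors $p\in\{0,1\}^q$, whose density has the Fourier coefficients $\hat f(T_I)$. By Cauchy-Schwarz and Parseval, its $\ell_1$-distance from the uniform measure of the same mass is at most $(\sum_{I\ne\varnothing}\hat f(T_I)^2)^{1/2}$. We average over $T$ and $\sigma$ and add back the heavy pairs. This shows that $(\Sigma,T,p)$ has total variation distance at most $\eta+\sqrt{2/m}\le1/20$ from $(\Sigma,T,u)$, where $u$ is uniform and independent. The same then holds for $(\Sigma,T,\bar p)$, and the triangle inequality completes the proof.
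\end{proof}

\end{document}
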